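# Submonoids and accessibility classes of sandpile monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman, Garcia, García-Puente, Malandro and Smith described the maximal subgroups of the sandpile monoid of a directed graph, and found an algebraic constraint satisfied by all such monoids. We extend the first result to every mutual accessibility class. We replace the second by a necessary and sufficient condition: a finite commutative monoid embeds in a sandpile monoid if and only if its elements are separated by integrally closed sets. To construct the embedding, we turn Chvátal–Gomory cutting-plane proofs into sandpile graphs. We also show that no finite list of universal constraints characterizes these monoids.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. Vectors are compared coordinatewise, $\mathbf 1$ is the all-ones vector, and $\delta_v$ is a unit vector.

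A *sandpile graph* $X$ is a finite directed multigraph, with loops allowed, having a sink that is reachable from every vertex. Let $V$ be the set of non-sink vertices and $d_v$ the outdegree of $v$. A configuration $c\in\mathbb N^V$ is *stable* if $c\le d-\mathbf 1$. A vertex with $c_v\ge d_v$ may *topple*, sending one grain along each outgoing edge. Repeated toppling ends in a unique stable configuration $c^\circ$.

The stable configurations form the *sandpile monoid* $M(X)$ under $a\oplus b=(a+b)^\circ$. We say $b$ is *accessible* from $a$ if $b\in a\oplus M(X)$. The elements accessible from every element are *recurrent*. They form an ideal which is a group, the *sandpile group* $\mathcal R(X)$.

### Previous results

Babai and Toumpakari [BT] described the idempotents of $M(X)$ and proved that they form a distributive lattice. Chapman et al. [C+] proved the following.

- The maximal subgroups, that is, the mutual accessibility classes containing an idempotent, are sandpile groups of explicit subgraphs (Theorems 3.5 and 3.7).
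- If $u\oplus a=u$ and $a\oplus k=0$, then $a=0$ (Theorem 5.2). They also gave two infinite families of monoids that are not sandpile monoids.
- The identity of $\mathcal R(X)$ has an explicit formula when $X$ is sink-distance-regular (Theorem 6.7).

Abrams and Hazrat [AH] later realized conical sandpile monoids through weighted Leavitt path algebras. Hazrat and Nam [HN] classified the order-ideals of $M(X)$, which are special submonoids. They also identified the maximal subgroups with the Grothendieck groups of the archimedean classes. To my knowledge, these are the strongest earlier results on the questions treated here, and no characterization of the submonoids of sandpile monoids was known.

### New results

For $W\subseteq V$, let $X_W$ be the graph obtained by keeping the edges with tail in $W$ and redirecting those that leave $W$ to the sink. We say $u$ is *recurrent on $W$* if $u|_W\in\mathcal R(X_W)$. For empty $W$ this group is trivial.

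Call $W$ *hereditary* if no edge goes from $W$ to $V\setminus W$. A *component* is a strongly connected component of the graph induced on $V$. For $u\in M(X)$, let $W(u)$ be the union of the components $C$ such that $u$ is recurrent on every component reachable from $C$, including $C$ itself.

If $a_{wv}$ is the number of edges from $w$ to $v$, the reduced Laplacian is
$$(Lh)_v=d_vh_v-\sum_{w\in V}a_{wv}h_w .$$

**Theorem A (all accessibility classes).** *Let $u\in M(X)$ and $W=W(u)$.*

1. *The mutual accessibility class of $u$ is $\{u|_{V\setminus W}+g: g\in\mathcal R(X_W)\}$.*
2. *For $a\in\mathbb N^V$, we have $(u+a)^\circ=u$ if and only if $a=Lf$ for some $f\in\mathbb N^V$ supported in $W$.*
3. *For a component $C$, put $s_C=\prod_{v\in C}d_v$ and $r_C=|\mathcal R(X_C)|$. For a hereditary set $U$, let $\partial U$ be the set of components $C\not\subseteq U$ such that $U\cup C$ is hereditary. The elements $u$ with $W(u)=U$ form exactly*
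$$\prod_{C\in\partial U}(s_C-r_C)\prod_{C\not\subseteq U,\ C\notin\partial U}s_C$$
*classes, each of size $\prod_{C\subseteq U}r_C$.*

The maximal subgroup theorem of [C+] is the case of part 1 in which $u$ is idempotent.

Our principal result concerns an abstract finite commutative monoid $(S,+)$. Write $s\sim t$ if $s+u=t+u$ for some $u\in S$. The classes of this congruence are the *fibres* of $S$. The quotient $G=S/{\sim}$ is finite and cancellative, so it is a group. Let $\pi:S\to G$ be the quotient map.

Choose a surjective homomorphism $\phi:\mathbb N^n\to S$ with $n\ge1$. For a nonempty subset $I$ of a fibre, let $\pi(I)\in G$ be the common image of its elements, and put
$$\tilde I=\phi^{-1}(I),\qquad N(I)=\operatorname{conv}(\tilde I)+\mathbb R_{\ge0}^n .$$
Call $I$ *closed* if
$$\tilde I=\{x\in N(I)\cap\mathbb N^n:\ \pi\phi(x)=\pi(I)\}.$$
When $G$ is trivial, this says that $\tilde I$ is the exponent set of an integrally closed monomial ideal. Call $S$ *$\phi$-separated* if, for any two distinct elements of a fibre, some closed set contains exactly one of them.

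**Theorem B (all submonoids).** *For a finite commutative monoid $S$, the following are equivalent.*

1. *$S$ is isomorphic to a submonoid of a sandpile monoid.*
2. *$S$ is $\phi$-separated for every $\phi$.*
3. *$S$ is $\phi$-separated for some $\phi$.*

*These conditions are decidable from the addition table of $S$.*

The constraint of [C+] says that the zero fibre
$$M_0(X)=\{a\in M(X): u\oplus a=u\text{ for some }u\in M(X)\}$$
has no nonzero invertible element. We determine exactly what this monoid can be.

**Theorem C (all zero fibres).** *A finite commutative monoid $S$ is isomorphic to some $M_0(X)$ if and only if there exist*

- *a submonoid $E$ of some $\mathbb N^k$, closed under coordinatewise minimum,*
- *a binary operation $\wedge$ on $S$, and*
- *a surjective monoid homomorphism $\psi:E\to S$ with $\psi(\min(h,h'))=\psi(h)\wedge\psi(h')$ for all $h,h'\in E$.*

Let $J\subsetneq\mathbb N^n$ be upward closed with finite complement. Let $S_J$ be the quotient of $\mathbb N^n$ that collapses $J$ to one element $\infty$. Recall that $J$ is *integrally closed* if it contains every lattice point of $\operatorname{conv}(J)+\mathbb R^n_{\ge0}$.

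**Theorem D (no finite list of constraints).**

1. *$S_J$ embeds in a sandpile monoid if and only if $J$ is integrally closed.*
2. *For every $n\ge2$ there is a finite commutative monoid that embeds in no sandpile monoid, although each of its submonoids generated by fewer than $n$ elements does. It has exactly two idempotents and no nonzero invertible element.*

*Consequently, no set of universal sentences in boundedly many variables characterizes the submonoids of sandpile monoids among finite commutative monoids.*

For example, no sandpile monoid contains the five-element monoid $\{0,a,b,a+b,\infty\}$ in which $2a=2b=\infty$ and $\infty$ is absorbing. This monoid satisfies both the constraint of [C+] and the distributivity condition of [BT].

Section 8 extends the identity formula of [C+] from a chain of layers to a forest of cells.

We do not characterize the monoids isomorphic to an entire $M(X)$. The graphs we construct are directed, and we do not know whether undirected graphs suffice in Theorem B.

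### Sources of the methods

We use the least action principle of Fey, Levine and Peres [FLP], who also point out its tropical aspect. The order $\preceq$ below and the recurrence criterion in Lemma 1(c) appear in Nguyen and Tran [NT]. The passage from cutting-plane proofs to rounding functions follows Blair and Jeroslow [BJ], adapted here to a finite group.

Networks of abelian gates were studied in [HLW], and integer programs were used to compute recurrent configurations in [AVV]. Our main new step is to close a rounding circuit into a feedback loop whose sandpile monoid contains a prescribed monoid.

## 2. An order on configurations

We use the following standard facts; see [H+, NT]. The matrix $L$ is invertible, and $L^{-1}$ has nonnegative entries. Toppling $v$ subtracts $L\delta_v$. Finally, $(c+c')^\circ=(c^\circ+c')^\circ$.

For $s,c\in\mathbb Z^V$, write $s\preceq c$ if $L^{-1}(c-s)\in\mathbb N^V$. This is a partial order, and $c^\circ\preceq c$ for every configuration $c$. A *witness* for $u\in M(X)$ is a nonzero $f\in\mathbb N^V$ with $u+Lf\le d-\mathbf 1$.

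**Lemma 1.**

(a) *If $c\in\mathbb N^V$, $s\in\mathbb Z^V$ and $s\le d-\mathbf 1$, then $s\preceq c$ if and only if $s\preceq c^\circ$.*

(b) *Elements $s,t\in M(X)$ lie in the same fibre if and only if $s-t\in L\mathbb Z^V$.*

(c) *An element of $M(X)$ is recurrent if and only if it has no witness.*

*Proof.* These facts are known, but the proofs are short.

(a) Suppose $c=s+Lf$ with $f\in\mathbb N^V$. If $v$ is unstable in $c$, then $(Lf)_v>0$, so $f_v\ge1$. Toppling $v$ gives $s+L(f-\delta_v)\succeq s$. By induction, $s\preceq c^\circ$. The converse follows from $c^\circ\preceq c$.

(b) Toppling preserves the class modulo $L\mathbb Z^V$, which gives one direction. Conversely, write $s+Lf=t+Lf'$ with $f,f'\in\mathbb N^V$. Write $L=D-A$, where $D=\operatorname{diag}(d)$. Then
$$s+Df+Af'=t+Df'+Af.$$
The configuration $Df$ topples to $Af$, and $Df'$ topples to $Af'$. Hence $s\oplus u=t\oplus u$ for $u=(Df+Df')^\circ$.

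(c) If $u$ is recurrent, then $u=c^\circ$ for some $c\ge d-\mathbf 1$. Suppose $f$ is a witness, and put $s=u+Lf$. The vector $L^{-1}(c-s)$ is integral and nonnegative. By (a), $s\preceq u$, so $f\le0$, a contradiction.

Conversely, let $e$ be the identity of $\mathcal R(X)$. Since $e\sim0$ and $e\ge0$, we have $e\in L\mathbb N^V$. By (a), $u\preceq u\oplus e$. If $u$ is not recurrent, then $u\ne u\oplus e$, so $L^{-1}((u\oplus e)-u)$ is a witness. ∎

## 3. Proof of Theorem A

Suppose $f\ge0$ is supported in $U\subseteq V$. Then $Lf\le0$ outside $U$, and on $U$ the vector $Lf$ is given by the Laplacian of $X_U$. By Lemma 1(c), $u$ is recurrent on $U$ exactly when it has no witness supported in $U$.

Given a witness $f$, choose a component $C$ that meets $\operatorname{supp}f$ and is not reachable from any other such component. Then $L(f|_C)=Lf$ on $C$, so $f|_C$ is also a witness. Thus $u$ is recurrent on a union of components exactly when it is recurrent on each of them. It follows that $W=W(u)$ is the largest hereditary set on which $u$ is recurrent.

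*Part 2.* Suppose $(u+a)^\circ=u$. Then $a=Lf$, where $f\in\mathbb N^V$ counts the topplings. Put $U=\operatorname{supp}f$. For $v\notin U$,
$$0\le a_v=-\sum_w a_{wv}f_w.$$
Hence $U$ is hereditary and contains $\operatorname{supp}a$.

If $f'$ were a witness supported in $U$, we could choose $k$ with $kf\ge f'$. Then $u+Lf'\preceq u+ka$, and Lemma 1(a) would give $u+Lf'\preceq(u+ka)^\circ=u$, which is impossible. So $u$ is recurrent on $U$, and
$$\operatorname{supp}a\subseteq\operatorname{supp}f\subseteq W.\tag{1}$$

Conversely, let $a=Lf$ with $f\in\mathbb N^V$ supported in $W$. By Lemma 1(a), $(u+a)^\circ=u+Lf'$ for an integer vector $f'$ with $0\le f'\le f$. No witness is supported in $W$, so $f'=0$.

*Part 1.* If $u$ is accessible from $u\oplus a$, then $(u+a+b)^\circ=u$ for some $b\ge0$. By (1), $a$ is supported in $W$.

For any $a\ge0$ supported in $W$, all topplings of $u+a$ occur in $W$, and
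$$(u+a)^\circ=u|_{V\setminus W}+(u|_W+a)^\circ.$$
Since $u|_W$ is recurrent, the last term ranges over exactly $\mathcal R(X_W)$. The elements of this group are mutually accessible through additions in $W$. This proves part 1.

*Part 3.* We have $W(u)=U$ exactly when $u$ is recurrent on every component in $U$ and on no component in $\partial U$. By part 1, the class of such a $u$ is specified by $u|_{V\setminus U}$. Counting the possibilities on each component gives both formulas. ∎

To recover the theorem of [C+], let $e$ be idempotent. Then $\operatorname{supp}e\subseteq W(e)$ by (1). Every stable configuration is recurrent on a component without a cycle, and zero is not recurrent on a component with a cycle. So $W(e)$ consists of the vertices from which every reachable cyclic component meets $\operatorname{supp}e$. This is their subgraph.

## 4. Rounding circuits

Fix a finite abelian group $G$ and an integer $m\ge1$, and put $\mathcal A=\mathbb N^m\times G$. Call $F:\mathcal A\to\mathbb Q_{\ge0}$ *admissible* if

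- $F(0,0)=0$;
- $F(f,g)\le F(f',g)$ whenever $f\le f'$;
- $F(b+b')\le F(b)+F(b')$ for all $b,b'\in\mathcal A$.

A vector-valued function is admissible if each coordinate is.

For a coset $\theta\in\mathbb Q/\mathbb Z$, let $\lceil x\rceil_\theta$ be the least element of $\theta$ that is at least $x$. A *circuit* is a list of functions $F_1,\dots,F_\ell$ on $\mathcal A$ such that $F_j(f,g)=f_j$ for $j\le m$, and
$$F_v(f,g)=\Big\lceil\sum_{w<v}p_{vw}F_w(f,g)\Big\rceil_{\chi_v(g)}\qquad(v>m).\tag{2}$$
Here $p_{vw}\in\mathbb Q_{\ge0}$, and $\chi_v:G\to\mathbb Q/\mathbb Z$ is a homomorphism, which we call a character.

A *rounding function* is a function occurring in some circuit. Circuits can be concatenated, so finitely many rounding functions always occur in a common circuit. Every rounding function is admissible, by induction and the inequality
$$\lceil x+x'\rceil_{\theta+\theta'}\le\lceil x\rceil_\theta+\lceil x'\rceil_{\theta'}.$$

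We need the following classical theorem, due to Chvátal [Ch] for polytopes and to Schrijver [S1] for rational polyhedra. See also [S2, Chapter 23].

**Cutting-plane theorem.** *Consider a finite system of rational inequalities $Az\ge b$ that has an integer solution. Let $c$ be an integer vector, and suppose $c\cdot z\ge\beta$ for every integer solution. Then some inequality $c\cdot z\ge\beta'$ with $\beta'\ge\beta$ can be derived in finitely many steps. Each step takes a nonnegative rational combination of inequalities already present whose left side has integer coefficients, and rounds its right side up to an integer.*

**Lemma 2 (interpolation).** *Let $\tau:\mathcal A\to\mathbb N$ be admissible, and let $B\subset\mathcal A$ be finite. Some integer-valued rounding function agrees with $\tau$ on $B$.*

*Proof.* Enlarge $B$ to contain $\{0\}\times G$, and write $b=(f_b,g_b)$ for $b\in B$.

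*Step 1: agreement at one point.* Fix $b_*=(f_*,g_*)\in B$. We construct a rounding function $F$ with $F\le\tau$ on $B$ and $F(b_*)=\tau(b_*)$.

Consider the following system in $y\in\mathbb R^B$:
$$y\ge0,\qquad \sum_b y_bf_b\ge f_*.\tag{3}$$
Let $\Lambda$ be the kernel of the surjection $\mathbb Z^B\to G$ given by $y\mapsto\sum_b y_bg_b$. It is a lattice of full rank. The unit vector $y_*=\delta_{b_*}$ solves (3). By admissibility, every solution in $y_*+\Lambda$ satisfies
$$\sum_b\tau(b)y_b\ \ge\ \tau\Big(\sum_b y_b\,b\Big)\ \ge\ \tau(b_*).$$

Choose a basis of $\Lambda$, and apply the cutting-plane theorem to the coordinates of $y-y_*$ in this basis. In terms of $y$, a step takes a nonnegative combination $\mu\cdot y\ge\beta$ of earlier inequalities such that $\mu\cdot\Lambda\subseteq\mathbb Z$. It then rounds $\beta$ up to the coset $\mu\cdot y_*+\mathbb Z$. The map $y\mapsto\mu\cdot y+\mathbb Z$ on $\mathbb Z^B$ factors through $G$. So there is a character $\chi$ with $\mu_b\in\chi(g_b)$ for every $b$, and the new right side is $\lceil\beta\rceil_{\chi(g_*)}$.

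We claim that each inequality $\mu\cdot y\ge\beta$ in the derivation has a rounding function $F$ with
$$F(b)\le\mu_b\quad(b\in B),\qquad F(b_*)\ge\beta.\tag{4}$$
For the inequalities in (3), take the zero function and the coordinate functions $f_j$, respectively.

Now suppose a step uses multipliers $p_i$ and character $\chi$. Let $F^{(i)}$ be the functions attached to the earlier inequalities, and put
$$F(f,g)=\Big\lceil\sum_i p_iF^{(i)}(f,g)\Big\rceil_{\chi(g)}.$$
At $b\in B$, the sum is at most $\mu_b$. Since $\mu_b\in\chi(g_b)$, this remains true after rounding. At $b_*$, the sum is at least the unrounded right side, and both are rounded to the same coset. This proves (4).

The last inequality of the derivation gives $F\le\tau$ on $B$ and $F(b_*)=\tau(b_*)$. Replacing $F$ by $\lceil F\rceil$ preserves these properties and makes it integer-valued.

*Step 2: maxima.* Let $F,F'$ be integer-valued rounding functions. Choose a rational $\varepsilon\in(0,1)$ with $\varepsilon|F-F'|<1$ on $B$. On $B$, the rounding function
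$$\lceil(1-\varepsilon)F+\varepsilon F'\rceil$$
equals $F+1$ where $F'>F$, and equals $F$ elsewhere. Repeating this operation gives an integer-valued rounding function equal to $\max(F,F')$ on $B$.

In this way, take the maximum of the functions from Step 1 over all $b_*\in B$. The result agrees with $\tau$ on $B$. ∎

## 5. From circuits to sandpile graphs

For $T:\mathcal A\to\mathbb N^m$, put $\operatorname{Fix}T=\{(f,g):T(f,g)=f\}$.

**Proposition 3.** *Let $T:\mathcal A\to\mathbb N^m$ be bounded and admissible. There are a sandpile graph $X$ and an injection $\Psi:\operatorname{Fix}T\to M(X)$ with the following properties.*

(a) *$\Psi(0,0)=0$, and $\Psi$ maps the fixed points with $g=0$ onto $M_0(X)$.*

(b) *For $(f,g),(f',g')\in\operatorname{Fix}T$, there is a greatest $f^*\le f+f'$ with $(f^*,g+g')\in\operatorname{Fix}T$, and*
$$\Psi(f,g)\oplus\Psi(f',g')=\Psi(f^*,g+g').$$

*Proof.* Choose an integer $t\ge1$ with $T\le t\mathbf 1$, and put $B=\{0,\dots,2t\}^m\times G$. By Lemma 2 there is a circuit $F=(F_1,\dots,F_\ell)$ with integer-valued entries $F_{o(1)},\dots,F_{o(m)}$ such that
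$$\hat T=(F_{o(1)},\dots,F_{o(m)})$$
agrees with $T$ on $B$. By appending copies, we may assume $o(j)>m$. By appending the functions $\lceil0\rceil_{\chi(g)}$, we may assume that every character of $G$ occurs among the $\chi_v$. Put $\chi_j=0$ for $j\le m$.

*Step 1: $\operatorname{Fix}\hat T=\operatorname{Fix}T$.* Since $\operatorname{Fix}T\subseteq B$, it suffices to show that $\hat T$ has no fixed point outside $B$. Suppose $2t(k-1)<\max_jf_j\le2tk$ for an integer $k\ge2$. Admissibility of $\hat T$ gives
$$\hat T(f,g)\le\hat T(2t\mathbf 1,g)+(k-1)\hat T(2t\mathbf 1,0)\le kt\mathbf 1\le2t(k-1)\mathbf 1.$$
Hence $\hat T(f,g)\ne f$.

*Step 2: feedback.* Put $V=\{1,\dots,\ell\}$, and define a nonnegative matrix $P=(p_{vw})$ as follows. For $v>m$, use the coefficients in (2). For $j\le m$, put $p_{j,o(j)}=1$. All other entries are zero.

We claim that $P$ has spectral radius less than $1$. Otherwise, the Perron–Frobenius theorem gives a nonzero $z\ge0$ with $z\le Pz$. If $z_1=\dots=z_m=0$, induction on $v$ gives $z=0$. So we may scale $z$ to have $\max_{j\le m}z_j=2t$. By (2) and induction, $z_v\le F_v(2t\mathbf 1,0)$ for every $v$. Thus for all $j\le m$,
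$$z_j\le z_{o(j)}\le\hat T_j(2t\mathbf 1,0)\le t,$$
a contradiction.

*Step 3: the graph.* The matrix $(\mathrm{Id}-P)^{-1}=\sum_{k\ge0}P^k$ is rational and nonnegative. Define the positive row vector
$$d=\kappa\,\mathbf 1^{\mathsf T}(\mathrm{Id}-P)^{-1}.$$
Choose the positive integer $\kappa$ so that all $d_v$ and all $d_vp_{vw}$ are integer multiples of $|G|$.

Let $X$ have $d_vp_{vw}$ edges from $w$ to $v$, and $\kappa$ edges from each $w\in V$ to the sink. The outdegree of $w$ is $\kappa+\sum_vd_vp_{vw}=d_w$. So $X$ is a sandpile graph, and
$$(Lh)_v=d_v\big(h_v-(Ph)_v\big).\tag{5}$$

*Step 4: stable configurations.* For $g\in G$, put
$$\Omega_g=\{h\in\mathbb Q^V:h_v\in\chi_v(g)\text{ for all }v\}.$$
These are cosets of $\mathbb Z^V$, with $\Omega_0=\mathbb Z^V$ and $\Omega_g+\Omega_{g'}=\Omega_{g+g'}$. They are distinct because characters separate the elements of $G$. The entries of $L$ are multiples of $|G|$, so $L\Omega_g\subseteq\mathbb Z^V$.

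Let $h\in\Omega_g$. By (5), $Lh$ is a stable configuration exactly when $0\le h_v-(Ph)_v<1$ for all $v$. Equivalently,
$$h_v=\lceil(Ph)_v\rceil_{\chi_v(g)}\qquad(v\in V).\tag{6}$$
In that case $h\ge0$, since $L^{-1}\ge0$. So $f=(h_1,\dots,h_m)$ lies in $\mathbb N^m$.

The equations (6) with $v>m$ say that $h=F(f,g)$. The remaining equations then say that $\hat T(f,g)=f$. By Step 1, the map
$$\Psi(f,g)=L\,F(f,g)$$
is a bijection from $\operatorname{Fix}T$ onto the stable configurations in $\bigcup_gL\Omega_g$. Together with Lemma 1(b), this proves (a).

*Step 5: addition.* The configuration $\Psi(f,g)\oplus\Psi(f',g')$ lies in $L\Omega_{g+g'}$. It therefore equals $\Psi(f^*,g+g')$ for some fixed point $(f^*,g+g')$. Since $c^\circ\preceq c$,
$$F(f^*,g+g')\le F(f,g)+F(f',g').$$
The first $m$ coordinates give $f^*\le f+f'$.

Now let $(f'',g+g')$ be any fixed point with $f''\le f+f'$. Admissibility gives
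$$F(f'',g+g')\le F(f,g)+F(f',g').$$
Both sides lie in $\Omega_{g+g'}$, so $\Psi(f'',g+g')\preceq\Psi(f,g)+\Psi(f',g')$. By Lemma 1(a), $\Psi(f'',g+g')\preceq\Psi(f^*,g+g')$. Hence $f''\le f^*$, which proves (b). ∎

## 6. Proofs of Theorems B and C

Fix $S$, $\pi:S\to G$ and $\phi:\mathbb N^n\to S$ as in the introduction. For $I\subseteq S$ and $s\in S$, put $(I:s)=\{t:s+t\in I\}$.

A *closure family* is a family $\mathcal F$ of closed sets such that

- every fibre belongs to $\mathcal F$;
- for $I,J\in\mathcal F$ and $s\in S$, each of $I\cap J$ and $(I:s)$ is empty or belongs to $\mathcal F$.

The family of all closed sets is a closure family. This is immediate for fibres and intersections. A nonempty set $(I:s)$ lies in the fibre over $\pi(I)-\pi(s)$. To see that it is closed, write $s=\phi(z)$, and let $x\in N((I:s))\cap\mathbb N^n$ map into that fibre. Then $x+z\in N(I)$ and $\pi\phi(x+z)=\pi(I)$. Hence $\phi(x)+s\in I$.

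Given $\mathcal F$ and a nonempty subset $Y$ of a fibre, let $\overline Y$ be the smallest member of $\mathcal F$ containing $Y$. For two such sets,
$$\overline Y+\overline Z\subseteq\overline{Y+Z}.\tag{7}$$
Indeed, put $K=\overline{Y+Z}$. For $z\in Z$ we have $Y\subseteq(K:z)$, so $\overline Y\subseteq(K:z)$. For $y\in\overline Y$ we therefore have $Z\subseteq(K:y)$, so $\overline Z\subseteq(K:y)$.

**Proposition 4.** *For every closure family $\mathcal F$ there are a sandpile graph $X$ and an injection $\Theta:\mathcal F\to M(X)$ such that $s\mapsto\Theta(\overline{\{s\}})$ is a monoid homomorphism. If $G$ is trivial, then $\Theta(\mathcal F)=M_0(X)$.*

*Proof.* By Dickson's lemma, each $\tilde I$ has finitely many minimal elements. So $N(I)$ is an upward closed rational polyhedron. It is defined by finitely many lower bounds on nonzero linear forms with coefficients in $\mathbb N$.

Collect these forms, over all $I\in\mathcal F$, into one linear map $\lambda=(\lambda_1,\dots,\lambda_m)$. Define $\sigma(I)\in\mathbb N^m$ by $\sigma_j(I)=\min_{x\in\tilde I}\lambda_j(x)$. Then $N(I)=\{x:\lambda(x)\ge\sigma(I)\}$.

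For $(f,g)\in\mathbb N^m\times G$, put
$$Q(f,g)=\{x\in\mathbb N^n:\lambda(x)\ge f,\ \pi\phi(x)=g\}.$$
This set is nonempty: add a large multiple of $|G|\mathbf 1$ to any preimage of $g$. Since the members of $\mathcal F$ are closed,
$$\tilde I=Q(\sigma(I),\pi(I))\qquad(I\in\mathcal F).\tag{8}$$
Define
$$I(f,g)=\overline{\phi(Q(f,g))},\qquad T(f,g)=\sigma(I(f,g)).$$

The function $T$ is bounded because $\mathcal F$ is finite. We check that it is admissible. First, $0\in Q(0,0)$, so $T(0,0)=0$. Second, increasing $f$ shrinks $I(f,g)$, so $T$ is monotone in $f$. Third, $Q(b)+Q(b')\subseteq Q(b+b')$. By (7), $I(b)+I(b')\subseteq I(b+b')$. Taking preimages under $\phi$ and minimizing each $\lambda_j$ gives $T(b+b')\le T(b)+T(b')$.

Every fixed point of $T$ has the form $(\sigma(I),\pi(I))$, by the definition of $T$. By (8), every such pair is a fixed point and determines $I$. Thus $I\mapsto(\sigma(I),\pi(I))$ is a bijection $\mathcal F\to\operatorname{Fix}T$. Apply Proposition 3 and put $\Theta(I)=\Psi(\sigma(I),\pi(I))$.

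Let $I,J,K\in\mathcal F$ with $\pi(K)=\pi(I)+\pi(J)$. By (8),
$$\sigma(K)\le\sigma(I)+\sigma(J)\iff\tilde I+\tilde J\subseteq\tilde K\iff\overline{I+J}\subseteq K.$$
Among these $K$, the vector $\sigma(K)$ is greatest for $K=\overline{I+J}$. Proposition 3(b) therefore gives
$$\Theta(I)\oplus\Theta(J)=\Theta(\overline{I+J}).$$
For $I=\overline{\{s\}}$ and $J=\overline{\{t\}}$, inclusion (7) shows that $\overline{I+J}=\overline{\{s+t\}}$. Also $\Theta(\overline{\{0\}})=\Psi(0,0)=0$. So we have a homomorphism. The last assertion is Proposition 3(a). ∎

### Proof of Theorem B

*(1) implies (2).* Let $S\subseteq M(X)$, and let $\phi$ be given. Define the linear map $c:\mathbb R^n\to\mathbb R^V$ by $c(x)=\sum_ix_i\phi(\delta_i)$. Then $\phi(x)=c(x)^\circ$ for $x\in\mathbb N^n$. For $s\in S$, put
$$I_s=\{t\in S:\pi(t)=\pi(s),\ s\preceq t\}.$$

We show that $I_s$ is closed. Every $x\in\tilde I_s$ satisfies
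$$L^{-1}c(x)\ge L^{-1}s.$$
The left side is linear in $x$ with nonnegative coefficients, so the inequality holds throughout $N(I_s)$. Now let $x\in N(I_s)\cap\mathbb N^n$ with $\pi\phi(x)=\pi(s)$. By Lemma 1(b), $L^{-1}(c(x)-s)$ is integral. Hence $s\preceq c(x)$, and Lemma 1(a) gives $\phi(x)\in I_s$.

If $s\ne t$ lie in one fibre, antisymmetry of $\preceq$ gives $t\notin I_s$ or $s\notin I_t$. Since $s\in I_s$ and $t\in I_t$, one of these sets separates them.

*(2) implies (3).* This is immediate, since $S$ is finitely generated.

*(3) implies (1).* Let $\mathcal F$ consist of all closed sets. Separation says that $s\mapsto\overline{\{s\}}$ is injective. So the homomorphism in Proposition 4 is an embedding.

*Decidability.* Let $q=|S|$. For each $i$ there is a $p_i$ with $1\le p_i\le q$ such that $\phi(x-p_i\delta_i)=\phi(x)$ whenever $x_i\ge q$. Hence the minimal elements of $\tilde I$ have all coordinates below $q$, and $N(I)$ is computable.

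If $x\in N(I)\cap\mathbb N^n$ and $x_i\ge2q$, then $x-p_i\delta_i$ still lies in $N(I)$ and has the same image under $\phi$. So closedness need only be tested on $\{0,\dots,2q-1\}^n$. There are finitely many subsets $I$ to test. ∎

### Proof of Theorem C

*Necessity.* Put $E=\{h\in\mathbb N^V:Lh\ge0\}$ and $\psi(h)=(Lh)^\circ$. By Lemma 1(b) and $L^{-1}\ge0$, the map $\psi$ is a homomorphism onto $M_0(X)$.

If $h,h'\in E$ and $h_v\le h'_v$, then $(L\min(h,h'))_v\ge(Lh)_v\ge0$. By symmetry, $E$ is closed under minimum. For $s\in M_0(X)$, Lemma 1(a) gives
$$s\preceq\psi(h)\iff L^{-1}s\le h.$$
Thus $\psi(\min(h,h'))$ is the greatest lower bound of $\psi(h)$ and $\psi(h')$ in $(M_0(X),\preceq)$. Take this greatest lower bound as $\wedge$.

*Sufficiency.* Since $\psi$ is surjective, $\wedge$ is a semilattice operation, and $+$ distributes over it. Order $S$ by $s\le t$ if $s\wedge t=s$. Then $\psi$ and addition are monotone, and $0$ is least. The sum of all elements of $S$ is greatest, hence absorbing. So $S$ has a single fibre.

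Choose $h_1,\dots,h_n\in E$ whose images exhaust $S$. Put $\eta(x)=\sum_ix_ih_i$ and $\phi=\psi\eta$. Let $\mathcal F$ consist of the sets $U_s=\{t:t\ge s\}$.

Each $U_s$ is closed. Indeed, suppose $x\in\mathbb N^n$ dominates a convex combination of $y_1,\dots,y_r\in\tilde U_s$. Then $\eta(x)\ge\min_l\eta(y_l)$, so
$$\phi(x)\ge\bigwedge_l\phi(y_l)\ge s.$$

We have $U_0=S$. The sets $U_s\cap U_t$ and $(U_s:t)$ are nonempty, upward closed and closed under $\wedge$, so they belong to $\mathcal F$. Thus $\mathcal F$ is a closure family. The map $s\mapsto\overline{\{s\}}=U_s$ is a bijection onto $\mathcal F$. Proposition 4 now gives $S\cong M_0(X)$. ∎

## 7. Proof of Theorem D

*Part 1.* Let $\phi:\mathbb N^n\to S_J$ be the quotient map, and put $N_J=\operatorname{conv}(J)+\mathbb R^n_{\ge0}$. There is only one fibre, and every closed set contains $\infty$.

Suppose $N_J$ contains a lattice point $x\notin J$. Then every closed set contains both $\infty$ and $\phi(x)$. By Theorem B, $S_J$ does not embed.

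Suppose instead that $J$ is integrally closed. Then $\{\infty\}$ is closed, and it separates $\infty$ from every other element. For $x\in\mathbb N^n\setminus J$, put
$$N_x=\operatorname{conv}(J\cup\{x\})+\mathbb R^n_{\ge0}.$$
The set $\phi(N_x\cap\mathbb N^n)$ is closed. If no closed set separates $\phi(x)$ and $\phi(y)$, where $x,y\notin J$, then $N_x=N_y$.

Since $x\notin N_J$, there is a linear form $w$ with nonnegative coefficients and $w(x)<\min_Jw$. As $J$ has finitely many minimal elements, we may perturb $w$ to make all its coefficients positive. Then $x$ is the unique minimizer of $w$ on $N_x$. But the minimum on $N_y$ is attained in $J\cup\{y\}$. Hence $x=y$, and $S_J$ embeds by Theorem B.

*Part 2.* With indices modulo $n$, put
$$y_i=\mathbf 1+\delta_i-\delta_{i+1},\qquad J=\Big\{x\in\mathbb N^n:\sum_jx_j>n\Big\}\cup\{y_1,\dots,y_n\}.$$
The average of the $y_i$ is $\mathbf 1\notin J$. By part 1, $S_J$ does not embed. Its only idempotents are $0$ and $\infty$, and its only invertible element is $0$.

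The $j$th coordinate of $\sum_it_iy_i$ is $\sum_it_i+t_j-t_{j-1}$. This has two consequences.

First, the $y_i$ are linearly independent. If the combination vanishes, summing its coordinates gives $\sum_it_i=0$. Then all the $t_i$ are equal, hence zero.

Second, suppose a convex combination of the $y_i$ is integral and has a zero coefficient. Then all its coefficients are integers, so it equals one of the $y_j$ that it uses. Hence each $J_i=J\setminus\{y_i\}$ is integrally closed. Indeed, a lattice point of $N_{J_i}$ with coordinate sum at most $n$ must be a convex combination of the $y_j$ with $j\ne i$.

A submonoid of $S_J$ with fewer than $n$ generators has the form $\phi(E)$, where $E\subseteq\mathbb N^n$ is generated by fewer than $n$ vectors. By linear independence, $E$ omits some $y_i$. Thus $E\cap J=E\cap J_i$, and $\phi(E)$ embeds in $S_{J_i}$. By part 1, it embeds in a sandpile monoid.

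Finally, consider a universal sentence in fewer than $n$ variables that holds in all sandpile monoids. It holds in each of these submonoids, and therefore in $S_J$. Such sentences cannot exclude $S_J$. ∎

## 8. The identity for a forest of cells

Suppose $V$ is partitioned into nonempty cells $\Gamma_i$, indexed by the nodes of a rooted forest. Assume the following.

- Every vertex of $\Gamma_i$ has outdegree $d_i$ and receives exactly $q_{ij}$ edges from $\Gamma_j$.
- We have $q_{ij}=0$ unless $j$ is $i$, the parent of $i$, or a descendant of $i$.
- For a non-root $i$, we have $d_i=\sum_jq_{ij}$, and $c_i:=q_{i,\mathrm{parent}(i)}>0$.
- For a root $i$, we have $c_i:=d_i-\sum_jq_{ij}>0$.

For a proper descendant $j$ of $i$, let $(i,j]$ be the path from $i$ to $j$ with $i$ omitted. For a vector $x$ indexed by the nodes, put
$$B_i(x)=\sum_{j\text{ a proper descendant of }i}q_{ij}\sum_{k\in(i,j]}x_k.$$
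Working upward from the leaves, define
$$n_i=\Big\lfloor\frac{d_i-1+B_i(n)}{c_i}\Big\rfloor.$$

**Proposition 5.** *The identity of $\mathcal R(X)$ has $c_in_i-B_i(n)$ grains on each vertex of $\Gamma_i$.*

A sink-distance-regular graph satisfies these hypotheses with the forest a path and $q_{ij}=0$ for $|i-j|>1$. In that case the formula is [C+, Theorem 6.7]. For explicit results on undirected trees with multiple edges and loops, see [CS].

*Proof.* Let $h$ be constant on cells. Define its increments by $x_i=h_i-h_{\mathrm{parent}(i)}$, with $x_i=h_i$ at a root. The hypotheses give
$$Lh=c_ix_i-B_i(x)\quad\text{on }\Gamma_i.$$
Choose $h\in\mathbb N^V$ with increments $n_i$, and put $e=Lh$. On $\Gamma_i$ we have $0\le d_i-c_i\le e\le d_i-1$, so $e\in M(X)$.

Suppose $f$ is a witness for $e$. Let $\bar f$ equal $\max_{\Gamma_i}f$ on each $\Gamma_i$, and let $x$ be its vector of increments. At a vertex $v\in\Gamma_i$ where this maximum is attained,
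$$c_ix_i-B_i(x)=(L\bar f)_v\le(Lf)_v\le d_i-1-e_v<c_i.$$
Induction from the leaves gives $x_i\le0$ for all $i$. Hence $\bar f\le0$, a contradiction.

So $e$ is recurrent by Lemma 1(c). Since $e=Lh$, Theorem A(2) gives $e\oplus e=e$. Thus $e$ is the identity. ∎
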